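# Every Convex Polyhedron Can Have Ω(n^{3/5}) Vertices on an Enclosing Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every convex 3-polytope with $n$ vertices is combinatorially equivalent to a polytope that lies in a ball and has at least $(n/5)^{3/5}$ vertices on its boundary. In the terminology introduced by Grünbaum and Jucovič in 1974, the inscribability exponent is at least $3/5$. Their upper bound is $\log_3 2<0.631$, and we do not close the remaining gap.

The result also applies, by polarity, to faces tangent to an enclosed ball.

## 1 Introduction

A *realization* of a 3-connected planar graph $G$ is a convex polytope in $\mathbb R^3$ whose graph is $G$. The graph is *inscribable* if some realization has all its vertices on the unit sphere. Steiner asked in 1832 whether this is always possible. Steinitz [17] found counterexamples, and Rivin [9, 15] characterized the inscribable graphs by linear inequalities. See Padrol and Ziegler [11] for a survey.

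Grünbaum and Jucovič [6] studied how badly inscribability can fail. Let $s(G)$ be the largest number of vertices on the unit sphere in a realization of $G$ contained in the unit ball. The *inscribability exponent* is
$$\liminf_{|V(G)|\to\infty}\frac{\log s(G)}{\log |V(G)|}.$$
They showed that it is at most $\log_3 2\approx 0.6309$. This leaves the question of how many vertices can always be placed on the sphere. We know of no published polynomial lower bound. We prove the following.

**Theorem 1.** *Every 3-connected planar graph $G$ with $n$ vertices has $s(G)\ge (n/5)^{3/5}$.*

The exponent therefore lies in an interval of length less than $0.031$. Theorem 1 is the combination of a geometric statement and a combinatorial one.

**Theorem 2.** *If a 3-connected planar graph $G$ has a non-bipartite inscribable minor $H$, then $s(G)\ge |V(H)|$. This is witnessed by a realization with the origin in its interior.*

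**Theorem 3.** *Every 3-connected planar graph with $n$ vertices has a non-bipartite inscribable minor with at least $(n/5)^{3/5}$ vertices.*

### 1.1 Applications and Related Work

**Tangent faces.** Polarity turns vertices on the sphere into faces tangent to it.

**Corollary 4.** *Every convex 3-polytope with $f$ faces is combinatorially equivalent to one that contains the unit ball and has at least $(f/5)^{3/5}$ faces tangent to it.*

**Hamiltonian cycles.** Dillencourt and Smith [4] solved Rivin's inequalities by averaging cycles, and showed in this way that 4-connected planar graphs are inscribable. We instead perturb a single Hamiltonian cycle. The resulting linearized inequalities are those that Danciger, Maloni and Schlenker [3] use for polyhedra inscribed in a cylinder. Gonska and Ziegler [5] determined which stacked polytopes are inscribable.

**Long cycles.** Chen and Yu [2] proved that every 3-connected planar graph has a cycle of length $\Omega(n^{\log_3 2})$. This does not directly bound $s(G)$, since Hamiltonian graphs need not be inscribable. We do follow their style of induction, in which concavity of $x^r$ pays for discarded pieces of the graph.

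**Perturbations.** Adding edges to a polytope by small deformations goes back to Barnette and Grünbaum [1]. Liu and Zhou [10] studied the stability of inscribed polytopes under perturbations of the sphere.

### 1.2 Proof Outline for Theorem 1

In Section 3 we prove Theorem 2. The distances from the origin to the vertices of an inscribed non-bipartite polytope can be varied independently. We approximate this whole family by realizations of $G$ and apply an intermediate value theorem.

In Section 4 we introduce *good strips*. These are minors with a Hamiltonian path that obey a minimum principle. A good strip yields an inscribable minor, and good strips can be joined in several ways.

In Section 5 we find long good strips by induction. The triangles near a root are grouped into *parts* and *pockets*. We can gain any run of consecutive parts or pockets, at the cost of some other triangles. If no run is cheap, then the triangles lost by many different runs together give a long good strip.

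Section 2 lists the results that we quote.

## 2 Preliminaries

Two disjoint vertex sets *touch* if an edge joins them. For a path $Q$, we write $Q[u,v]$ for its subpath from $u$ to $v$.

**Rivin's theorem** [9, 15]. A 3-connected planar graph is inscribable if its edges have weights in $(0,1)$ such that the weights at each vertex sum to $2$, and every cut with at least two vertices on each side has weight greater than $2$.

**The splitter theorem** [16]. Let $H$ be a minor of $G$, both simple and 3-connected. If $H$ is a wheel, assume that $G$ has no larger wheel minor. Then $G$ arises from a copy of $H$ through a sequence of simple 3-connected graphs, each of which has one edge more than its predecessor and yields it by deleting or contracting that edge.

**Halin's theorem** [7]. An edge-minimal 3-connected graph with $f$ vertices has at least $(2f+6)/5$ vertices of degree three.

**The exchange property** [12]. Suppose that there are two disjoint paths from $\{u,v\}$ to a set $Y$, and a path from $\{u,v\}$ to $w\in Y$. Then there are two disjoint paths from $\{u,v\}$ to $Y$, one of which ends at $w$.

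**The Poincaré–Miranda theorem.** A continuous map from an $N$-cube to $\mathbb R^N$ has a zero if, for every $i$, its $i$th coordinate is negative on one facet of the $i$th opposite pair and positive on the other.

## 3 Minors

Let $\Pi$ be a realization of a graph $H$ with $N$ vertices, and triangulate its faces by diagonals. For a diagonal $d$, let $f_d$ be the signed volume of the tetrahedron spanned by the two triangles at $d$, as a function of the vertex positions. Near $\Pi$, the realizations of $H$ are the common zeros of the $f_d$. The first lemma is essentially due to Steinitz [18].

**Lemma 5.** *The differentials of the $f_d$ at $\Pi$ are linearly independent.*

*Proof.* The gradient of $f_d$ at each of its four vertices is a multiple of the normal of the face containing $d$. The four multipliers form an affine dependence. Within one face these dependences are linearly independent, as is seen by removing ears.

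A nontrivial relation among the differentials therefore gives numbers $\alpha_{\psi,v}$, not all zero, on the incidences of faces $\psi$ and vertices $v$. At each face they form an affine dependence of its vertices. At each vertex they form a linear dependence of the incident face normals.

No three vertices of a face are collinear, and any three normals at a vertex are independent. So the incidences with $\alpha_{\psi,v}\ne0$ form a simple planar bipartite graph of minimum degree at least four, which is impossible. ∎

The next proof uses Rivin's concavity argument [14].

**Lemma 6.** *If $\Pi$ is inscribed and $H$ is not bipartite, then, for a suitable triangulation, these differentials are independent even on motions tangent to the sphere.*

*Proof.* Fix a vertex $v_\infty$ and triangulate the faces containing it by diagonals from $v_\infty$. Stereographic projection from $v_\infty$ gives a triangulation of a convex polygon.

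For an edge of this plane triangulation, let $\theta$ be $\pi$ minus the sum of the one or two opposite angles. For an edge $vv_\infty$, let $\theta$ be $\pi$ minus the angle of the polygon at $v$. Under small motions, the values of $\theta$ at each vertex continue to sum to $2\pi$. For a diagonal $d$, we have $\theta_d=0$ exactly when $f_d=0$.

Suppose that an infinitesimal motion fixing $v_\infty$ has $\dot\theta=0$. Consider an angle $\alpha$ with opposite side $\ell$, in a triangle of circumradius $R$. The sine rule gives $\dot\alpha\cot\alpha=\dot\ell/\ell-\dot R/R$. Multiply by $\dot\alpha$ and sum over all angles. The $\dot\alpha$ sum to zero opposite each edge and within each triangle, so $\sum\dot\alpha^2\cot\alpha=0$.

In each triangle this quadratic form is positive definite on the plane $\sum\dot\alpha=0$. Hence the motion is an infinitesimal similarity, and the differential of $\theta$ has rank $2N-6$.

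Its image is therefore the whole space of functions on the $3N-6$ edges that sum to zero at every vertex. Since $H$ is connected and non-bipartite, any values on the diagonals extend to such a function. Thus the differentials of the $\theta_d$ are independent. Each $f_d$ has the same zero set as $\theta_d$ and has a nonzero tangential differential, so the two differentials are proportional. ∎

*Proof of Theorem 2.* If $H$ is a wheel, replace it by the largest wheel minor of $G$, which is also inscribable and non-bipartite. Take an inscribed realization of $H$. After a projective map preserving the ball, the origin is in its interior.

By Lemma 6 and the implicit function theorem, for some $\delta>0$ there is a continuous family of realizations $\Pi(\rho)$, $\rho\in[1-\delta,1+\delta]^N$, in which each vertex $v$ has norm $\rho_v$.

Suppose that $H+e$ is planar, so that $e$ is a diagonal of a face. Any continuous family of realizations of $H$ over a cube can be uniformly approximated by such a family for $H+e$. Indeed, choose a triangulation containing $e$. By Lemma 5, there is a smooth vector field near the family along which $f_e$ has derivative $1$ and every other $f_d$ has derivative $0$. Following it for a short time, in the appropriate direction, folds the face convexly along $e$. By polarity, the same holds when an edge is uncontracted.

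The splitter theorem now gives a continuous family $\Pi'(\rho)$ of realizations of $G$ and a partition of $V(G)$ into nonempty classes $V_v$, $v\in V(H)$. Every vertex of $V_v$ stays within $\delta/2$ of the vertex $v$ of $\Pi(\rho)$, and the origin stays inside.

Let $g_v(\rho)$ be the largest norm of a vertex of $V_v$, minus $1$. It is negative when $\rho_v=1-\delta$ and positive when $\rho_v=1+\delta$. By the Poincaré–Miranda theorem, all $g_v$ vanish at some $\rho$. Then $\Pi'(\rho)$ lies in the ball and has a vertex of every class on the sphere. ∎

## 4 Strips

A *rooted graph* $(K;a,b,c)$ is a loopless multigraph drawn without crossings in a disk, with three distinct *roots* $a,b,c$ on the boundary. Some of its bounded triangular faces are *marked*. In a *rooted minor*, roots are neither deleted nor identified, and the marked triangles are images of marked triangles. A marked triangle is *linked* if three disjoint paths join its vertices to the roots.

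**Definition 7.** A *strip* of *length* $k\ge1$ is a sequence of sets $B_0,\dots,B_k$, together with a *hub* $C$ and an index $j$, such that:

1. the sets $B_0,\dots,B_k,C$ are disjoint and connected, with $a\in B_0$, $b\in B_k$ and $c\in C$;
2. consecutive sets $B_{i-1},B_i$ are joined by an edge of a marked triangle; and
3. one marked triangle, the *base*, has a vertex in each of $B_{j-1}$, $B_j$ and $C$.

Given reals $\phi_i=\phi(B_i)$, put $\sigma_i=\phi_{i-1}+\phi_i$ for $i\neq j$, and $\sigma_j=\max(\phi_{j-1},\phi_j)$. We call $\phi$ *tame* if

- $\phi_i\ge0$ whenever $B_i$ touches $C$; and
- $\phi_s+\phi_l\ge\sigma_i$ whenever $B_s$ touches $B_l$ and $s<i\le l$.

The strip is *good* if every tame $\phi$ is nonnegative.

The numbers $\phi_i$ play the role of the vertex potentials of Held and Karp [8].

Let $\nu(K;a,b,c)$, or just $\nu(K)$, be the largest length of a good strip, or $0$ if there is none. It is symmetric in $a$ and $b$. Enlarging the sets of a strip preserves goodness, so $\nu$ cannot increase on passing to a rooted minor. Let $\nu^*(K)$ be the minimum of $\nu$ over all orders of the roots. A single linked triangle shows that $\nu^*\ge1$.

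### 4.1 From Strips to Inscribable Graphs

**Lemma 8.** *If the roots are pairwise adjacent and there is a good strip of length $k\ge2$, then $K$ has a non-bipartite inscribable minor with $k+2$ vertices.*

*Proof.* Contract the sets of the strip to the vertices of a simple graph, and put $e_i=B_{i-1}B_i$. We identify each edge with its indicator vector.

Replacing $\sigma_j$ by $\phi_{j-1}+\phi_j$ only strengthens tameness. So, by Farkas' lemma, for each $i$ there is an edge weighting $z^i$ with the following properties. It is a nonnegative combination of edges at $C$ and of vectors $B_sB_l-e_h$ with $s<h\le l$. Its weighted degree is $1$ at $B_i$ and $0$ at the other sets of the sequence.

Summing degrees shows that $z^i$ has degree $1$ at $C$. Also, $z^i$ has total weight at most $0$ inside every interval of the sequence. Put
$$z=\sum_{i=1}^k(z^{i-1}+z^i-e_i)+k\,(B_0B_k-B_0C-B_kC).$$
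All degrees of $z$ are zero, and $z$ is nonnegative off the cycle $\Gamma=B_0\cdots B_kC$. An interval with between $2$ and $k$ sets has negative weight inside it, so its cut has positive weight.

For small $\epsilon>0$, the weighting $\omega=\Gamma+\epsilon z$ is therefore nonnegative and has all degrees $2$. Every cut with at least two vertices on each side has weight greater than $2$. For cuts meeting $\Gamma$ twice we have just shown this, and all other cuts have weight close to $4$ or more. The cut around the two ends of an edge shows that $\omega<1$.

Let $H$ be the support of $\omega$. If two vertices separated $H$, the cuts around the two sides would have total weight at most $4$. Both sides would then be single vertices with at most two neighbors, contradicting $\omega<1$. Thus $H$ is 3-connected. It contains the triangle $B_0B_kC$, and Rivin's theorem applies. ∎

### 4.2 Joining Strips

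We build long strips from good strips, called *segments*. The last set of a segment is merged with the first set of the next. One segment supplies the base. The hub of any other segment is either merged into another set, or *folded*, which means that it is inserted into the sequence between the two other sets that meet the segment's own base.

Let $\phi$ be tame for the long strip. We use three rules. The first is a form of Pósa's rotation [13].

**(R1)** Let $B_s$ touch $B_l$, and let $B_{l'}$ be the set next to $B_l$ on the side of $B_s$. Then $\phi_s\ge\phi_{l'}$, unless $B_l$ and $B_{l'}$ both meet the base, in which case $\phi_s\ge0$.

**(R2)** On an unfolded segment that does not supply the base, the minimum of $\phi$ is attained at a set touching the hub of that segment.

**(R3)** On a folded segment, the minimum of $\phi$ is attained at its hub.

Rule (R1) is immediate. For (R2), let $h$ be the least value on a set touching the hub. Then $\phi-h$ is tame for the segment.

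For (R3), let $h$ be the value at the hub. Its two neighbors in the sequence touch each other, so they have values at least $h$ by (R1). By (R1) again, so does every set of the segment that touches the hub. If two touching sets lie on opposite sides of the hub, their values sum to at least $h$ plus the larger value of its two neighbors. Hence $\phi-h$ is tame for the original segment.

**Lemma 9.** *Let $v_{-1}=c$, $v_0=a$, $v_1,\dots,v_m=b$ be distinct vertices of $K$. Let $R_1,\dots,R_m$ be rooted subgraphs that meet each other, and these vertices, only in their roots. Suppose that $R_i$ has roots $(v_{i-1},v_i,v_j)$ for some $j<i-1$, and that $\nu(R_i)\ge1$. Then $\nu(K)\ge\sum_i\nu(R_i)$.*

*Proof.* Join longest good strips of the $R_i$ in order, merge each hub into the set containing its root, and use the base of $R_1$. A tame $\phi$ is nonnegative on the first segment. By (R1) and (R2), it is nonnegative on each later segment in turn. ∎

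A frequent special case is a *wheel*. Here the pieces have roots $a,w_{i-1},w_i$, where $w_0=c$ and $w_m=b$. The first piece has its hub at $c$, and all others have their hubs at $a$.

**Lemma 10.** *Let $R\ni a$ and $L\ni b,c$ be subgraphs of $K$ whose only common vertices are $u,v\neq a$. Suppose that $L$ has two disjoint paths from $\{u,v\}$ to $\{b,c\}$, and that $\nu(R;a,u,v)$ and $\nu(R;a,v,u)$ are both at least $g>0$. Obtain $L^+$ from $L$ by adding a vertex $z$ adjacent to $u$ and $v$. Then*
$$\nu(K)\ge g+\nu(L^+;z,b,c).$$

*Proof.* If $\nu(L^+)=0$, contract the two paths. Otherwise take a longest good strip $S=(B_0,\dots,B_k;C)$ of $L^+$, enlarged to cover its component. Let $w\in B_0$ be the end of an edge of a marked triangle leading to $B_1$, using the base if it meets $B_0$. Then $w\ne z$.

Suppose first that only one of $u,v$, say $v$, lies in $B_0$. Prepend a longest good strip of $(R;a,v,u)$. Merge its last set with $O=B_0-z$, and its hub with the set containing $u$.

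Suppose next that both lie in $B_0$. The given paths contain two disjoint paths in $B_0-z$ from $\{u,v\}$ to vertices with a neighbor outside $B_0$. By the exchange property, we may assume that one ends at $w$. Extend them to a partition of $B_0-z$ into connected sets $O\ni w$ and $O'$, where, say, $v\in O$ and $u\in O'$. Prepend a longest good strip of $(R;a,v,u)$. Merge its last set with $O$, merge its hub with $O'$, and fold it.

In both cases we keep the base of $S$. Let $\phi$ be tame. By (R2) or (R3), the following holds.

> $(*)$ Every set of $S$, including $C$, that touches $B_0$ in $L^+$ now touches a set $E$, at or before $O$ in the sequence, with $\phi(E)\le\phi(O)$.

By $(*)$, the values $\phi(O),\phi(B_1),\dots,\phi(B_k)$ are tame for $S$, so they are nonnegative. In the first case, (R1) and (R2) finish the proof. In the second, $O'$ touches $C$ or some $B_l$ with $l\geq1$, so $\phi(O')\ge0$, and (R3) finishes the proof. ∎

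The last operation inserts a whole row of pieces. The row can be entered from either end, and the unused entrance supplies the inequality that we need.

**Lemma 11.** *Suppose that $K$ contains the following:*

- *a graph $L\not\ni a$ with distinct vertices $x,x',p_1,\dots,p_m,b,c$;*
- *rooted graphs $R_i\not\ni a$, $1\le i\le m$, with roots $x_{i-1},x_i,p_i$ and $\nu^*(R_i)\ge1$, meeting $L$ and each other only in roots, where $x_0=x$, $x_m=x'$, and the other $x_i$ are distinct vertices outside $L$;*
- *edges $ax$ and $ax'$, each belonging to a marked triangle.*

*Suppose that $L-x$ has two disjoint paths from $\{x',p_m\}$ to $\{b,c\}$, that $L-x'$ has two from $\{x,p_1\}$ to $\{b,c\}$, and that $L-x-x'$ is connected. Obtain $L^+$ from $L$ by adding edges $xp_1$ and $x'p_m$ and identifying $x$ and $x'$ to a vertex $z$. Then*
$$\nu(K)\ge\sum_i\nu^*(R_i)+\nu(L^+;z,b,c).$$

*Proof.* If $\nu(L^+)=0$, contract $ax$ and the first pair of paths, and contract the rest of $L-x$ into $b$ and $c$. Then apply Lemma 9 starting from $b$.

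Otherwise choose $S$ and $w$ as in Lemma 10, and regard $B_0$ as a subset of $L$ containing $x$ and $x'$. Take a shortest path in $L[B_0]$ from $w$ to $\{x,x',p_1,p_m\}$. By symmetry, assume that it ends at $x'$ or $p_m$. It then avoids $x$.

Prepend $R_m$ exactly as in Lemma 10, with $\{u,v\}=\{p_m,x'\}$, using those components of $L[B_0]-x$ that meet this pair. This produces a set $O$ and possibly a folded hub $O'$. Then prepend longest good strips of $(R_i;x_{i-1},x_i,p_i)$ for $i=m-1,\dots,1$, and finally the set $\{a\}$. Let $A$ be the set containing $x$.

Each remaining component $Y$ of $L[B_0]-x$ either touches $x$ or contains $p_1$. It also has a neighbor outside $B_0$, since $L-x-x'$ is connected. If $Y$ contains no $p_i$, merge it into $A$. Otherwise merge it with the hub of the first $R_i$ for which $p_i\in Y$, and fold that hub. Merge every other hub into the set containing its root $p_i$.

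Let $\phi$ be tame. The edge $ax'$ and (R1) show that $\phi(A)$ is at most the value on the set containing $x'$. That set is $O$ or $O'$, so $\phi(A)\le\phi(O)$ by (R3).

Each folded $Y$ has $\phi(Y)\le\phi(A)$. If $p_1\in Y$, this is (R3). Otherwise $Y$ touches $A$, and it follows from (R1) and (R3). Applying (R2) to $R_1$ and $R_m$ takes care of the two added edges, if they leave $B_0$. So $(*)$ holds, and $\phi\ge0$ from $O$ onward.

Every folded hub touches $C$ or a set after $O$. By (R1) and (R3), $\phi\ge0$ on all folded segments. As in Lemma 10, $\phi\geq0$ on the segment of $R_m$. The hub of any other segment lies in $C$, in a folded hub, or in a set from $O$ onward, so (R1) and (R2) apply to it. Finally, (R1) for the edge $ax'$ gives $\phi(\{a\})\ge0$. ∎

## 5 Rooted Graphs

Throughout this section, $r=3/5$.

**Theorem 12.** *A rooted graph with $n$ linked triangles has a good strip of length at least $n^{r}$, for every $n\ge1$.*

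Suppose that $(K;a,b,c)$ is a counterexample with $n$ minimum and, subject to this, with the fewest vertices and edges. Then $n\ge2$. Unmark the triangles that are not linked.

A vertex set without roots that is cut off by at most two vertices meets no linked triangle, and it can be deleted or contracted to an edge. Hence $K$ is simple, and it becomes 3-connected when the triangle $abc$ is added along the boundary of the disk. By planarity, $K-\{a,b,c\}$ is connected.

The *weight* of a set of marked triangles is its size divided by $n$. Its *value* is the $r$th power of its weight. By minimality, a smaller rooted graph in which such a set is linked has $\nu^*$ at least $n^r$ times its value. Consequently, **whenever the lemmas of Section 4.2 join smaller rooted graphs into a strip of $K$, their values sum to less than $1$.**

We will use the convex function
$$t(x)=1-(1-x)^r .$$

### 5.1 Beads

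Let $M^+$ be a 2-connected plane multigraph with an edge $e_0=bc$ on its outer face. The *rim* is the rest of the outer cycle, ordered from $c$ to $b$.

A *bead* is a single edge or a 2-connected subgraph, not containing $e_0$, in which exactly two vertices are incident with other edges of $M^+$. These are its *ends*, and its other vertices are *inner*. We need three facts.

**(B1)** Let $S$ be a pair of vertices, and let $W$ be a component of $M^+-S$ containing neither $b$ nor $c$. The blocks of $M^+[W\cup S]-e_0$ form a chain of beads with inner vertices in $W$.

**(B2)** Two beads that share an edge are nested, or they have the same ends and their union is a bead.

**(B3)** A bead with an edge or an inner vertex on the rim meets the rim in the subpath between its ends.

Facts (B1) and (B3) are immediate from 2-connectivity. For (B2), suppose that the beads are not nested. Each has a cycle that enters and leaves the other, so each contains the ends of the other. Their union has at least two vertices of attachment, and any such vertex is an end of both.

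### 5.2 Parts

Let $J=K-a$, and let $J^+$ be $J$ with a new edge $e_0=bc$ along the boundary of the disk. This graph is 2-connected. Its rim $Q$ contains all neighbors of $a$. By 3-connectivity, every 2-connected bead has an inner vertex adjacent to $a$.

The *parts* are the maximal beads that contain an edge of $Q$ and whose ends are not $\{b,c\}$. By (B2) and (B3), they are arranged in a row along $Q$. The triangles of a part $Z$ are the marked triangles of $Z+a$. They are linked to $a$ and the ends of $Z$. If there are any, $Z$ is *occupied*. We call all these triangles *fan triangles*, and we let $F$ be their total weight.

Obtain $J_0$, $J_0^+$ and $Q_0$ by replacing each part by an edge. These are minor operations. For an occupied part with ends $u,v$, we can even contract $Z+a$ to a marked triangle $auv$.

The other marked triangles are triangles of $J_0$. The graph $J_0-\{b,c\}$ is connected, and every 2-connected bead of $J_0^+$ has ends $\{b,c\}$. By (B1):

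> $(**)$ No set of at most two vertices, other than $\{b,c\}$, meets all paths in $J_0$ from a marked triangle to $\{b,c\}$.

In particular $F>0$. Otherwise we could contract $a$ into a neighbor that is not a root and keep all triangles linked.

**Lemma 13.** *Let $Q_0[u,v]\ne Q_0$ be a subpath whose inner vertices have degree two in $J_0$. The triangles of the parts along it have, together, value less than $t(F)$.*

*Proof.* We may assume that there is such a triangle. Let $R$ consist of $a$ and these parts. Obtain $L$ from $J_0$ by deleting the inner vertices and edges of the subpath, except for an edge that lies in a marked triangle of $J_0$. We apply Lemma 10, whose two paths run along $Q_0$. It suffices to show that every marked triangle of $J_0$ is linked in $L^+$, since the value of $R$ plus $(1-F)^r$ is then less than $1$.

Suppose that a set $S$ of at most two vertices separates such a triangle from $\{z,b,c\}$. Let $W$ be the component of $L^+-S$ that meets the triangle.

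If $z\notin S$, then $W$ avoids $u$ and $v$. So $S=\{b,c\}$ by $(**)$, contradicting the connectivity of $J_0-\{b,c\}$.

If $z\in S$, then $W$ contains at most one of $u,v$, because of the two disjoint paths. Replacing $z$ in $S$ by that vertex, or dropping $z$ if there is none, contradicts $(**)$. ∎

The occupied parts form a wheel, so their values $u_i$ sum to less than $1$. Lemma 13 gives
$$F=\sum_i u_i^{5/3}<t(F)^{2/3}.$$
On $[1/2,1]$ we have $x^{3/2}\ge t(x)$. To see this, compare the convex function $t$ with the tangent of $x^{3/2}$ at $0.64$ on $[0.5,0.9]$, and with the tangent at $1$ on $[0.9,1]$. Hence $F<1/2$, and
$$t(F)\le0.681F,\qquad t(F)^{5/3}<F/3. \tag{1}$$

It follows that $J_0$ has at least two marked triangles. So some inner vertex of $Q_0$ has degree at least three. Let $y$ be the earlier of two vertices on $Q_0$: the last such vertex, and the first end of the last occupied part.

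The parts along $Q_0[c,y]$ are the *upper* parts, and $U$ is their union. By Lemma 13, the remaining fan triangles have weight less than $t(F)^{5/3}$. By (1), at least three upper parts are occupied.

Everything so far can be repeated with $a$ and $b$ exchanged. We use subscripts, as in $Q_a$ and $Q_b$, to indicate which root was deleted.

**Lemma 14.** *No vertex of $U_a-\{c,y_a\}$ lies on a face of $K+abc$ incident with $b$. In particular, none lies on $Q_b$.*

*Proof.* The last occupied part contains a neighbor of $a$ on $Q[y,b]-b$. So a face incident with both $a$ and $b$ contains no such vertex.

Any other offending face gives an inner face of $J_0^+$ that contains $b$ and a vertex $w$ of $Q_0$ strictly between $c$ and $y$. (A face running along a part contains both its ends, and there are at least three upper parts.) Then $\{w,b\}$ separates the inner vertices of $Q_0[w,b]$ from $c$. By (B1) they all have degree two in $J_0$, contrary to the choice of $y$. ∎

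**Lemma 15.** *$F_a\le0.06$ or $F_b\le0.06$.*

*Proof.* By Lemma 14 and its mirror image, a common vertex of $U_a$ and $U_b$ that lies on $Q_a$ or $Q_b$ is either $c$ or equal to both $y_a$ and $y_b$.

Any other common vertex would be inner in a part $Z$ of $U_a$ and in a part $Z'$ of $U_b$. It is joined to $a$ through inner vertices of $Z$. This path must pass through an end of $Z'$, which lies on $Q_b$, a contradiction.

The vertex before $a$ on $Q_b$ also lies on $Q_a$, and hence on $Q_a[y_a,b]$. So $Q_a[y_a,b]-b$ and $Q_b[y_b,a]-a$ intersect. By Lemma 14, their union meets $U_a\cup U_b$ only in $y_a$ and $y_b$. Contract it to a vertex $y$.

The two rows of upper parts now form wheels rooted at $(a,y,c)$ and $(b,y,c)$, and Lemma 9 joins them. Thus the values of all upper parts on both sides sum to less than $1$.

On one side these values sum to at least
$$\frac{F-t(F)^{5/3}}{t(F)^{2/3}}\ \ge\ \kappa^{-2/3}F^{1/3}-\kappa F\qquad\text{whenever } t(F)\le\kappa F .$$
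Take $\kappa=0.613$ on $[0.06,0.1]$ and $\kappa=0.681$ on $[0.1,0.5]$. The right side is concave and exceeds $1/2$ at the endpoints of each interval. The lemma follows. ∎

### 5.3 Pockets

Let $X$ be the subpath of $Q_0$ from the second end of the first occupied part to the first end of the last occupied upper part. It lies strictly between $c$ and $y$.

Let $M^+$ be the block of $J_0^+-X$ containing $e_0$, and put $M=M^+-e_0$. By Lemma 14, the inner face at $e_0$ avoids $X$, so $M^+$ is 2-connected.

Every component of $J_0-X-M$ is adjacent to exactly one vertex $p$ of $M$, and we say that it *hangs* at $p$. Indeed, it has at most one such neighbor because $M^+$ is a block. If it had none, its first and last neighbors on $X$ would cut off a 2-connected bead of $J_0^+$.

The *support* of $p\in M$ is the set of vertices of $X$ adjacent to $p$ or to a component hanging at $p$. We call $p$ *supported* if this set is nonempty.

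Let $q$ and $q'$ be the vertices of $M$ on $Q_0$ nearest to $X$, before and after it. The rim of $M^+$ begins with $Q_0[c,q]$ and ends with $Q_0[q',b]$. By planarity, all supported vertices lie on the rim from $q$ to $q'$, and:

> **(S1)** If $p$ precedes $p'$ on the rim, then no vertex in the support of $p$ comes after a vertex in the support of $p'$.

Every 2-connected bead of $J_0^+$ has ends $\{b,c\}$, and $J_0-\{b,c\}$ is connected. Therefore:

> **(S2)** Every 2-connected bead of $M^+$ has a supported inner vertex.

Let $p$ be supported, and let $x$ and $x'$ be the first and last vertices of its support. The *pocket* with *apex* $p$ consists of $p$, the components hanging at $p$, and $X[x,x']$, with the edges among them. By (S1), it meets the rest of $J_0$ only in $x,x',p$. It is *occupied* if it contains a marked triangle.

By $(**)$, an occupied pocket has $x\ne x'$, and its triangles are linked to $x,x',p$. Its apex is not on $Q_0$, since the pockets of $q$ and $q'$ are cut off by two vertices.

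Let $P$ be the total weight of the triangles in pockets, and put
$$\lambda=F+P .$$
The other marked triangles, of weight $1-\lambda$, are the *main* triangles. Each lies in $M$, or has an edge on the rim of $M^+$ and its third vertex on $X$.

**Lemma 16.** *$\lambda_b\le1-P_a$.*

*Proof.* Let $\Delta$ be a triangle in a pocket on the side of $a$. Take disjoint paths in that pocket from $\Delta$ to $x$ and $x'$, avoiding $p$. Extend the first along $Q_a$ to $c$. Extend the second along $Q_a$ to the first neighbor of $a$ at or after $x'$, and then to $a$.

In $K-b$, these paths meet $Q_b$ only in $a$ and $c$. For vertices of $U_a$, this is Lemma 14. The path $Q_b$ also avoids the components hanging at $p$, since it could enter and leave them only through $p$.

On the side of $b$, a fan triangle is separated from $\{a,c\}$ in $K-b$ by two vertices of $Q_b$ other than the pair $\{a,c\}$. A pocket triangle is separated from $\{a,c\}$ by two inner vertices of $Q_b$ and an apex. Our two paths show that $\Delta$ is of neither kind. ∎

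### 5.4 Windows

We have two sequences of *items* along $Q_0$: the occupied upper parts, and the occupied pockets. A *window* $W$ is a nonempty run of consecutive items from one sequence. Its *interior* $I(W)$ is the subpath of $X$ from the second end of its first item to the first end of its last item. The interior is empty if $W$ is a single item.

Let $M_W$ be $M$ together with a new root adjacent to every vertex whose support is not contained in $I(W)$. The main triangles that avoid $I(W)$ give marked triangles of $M_W$. A main triangle is *lost* if it meets $I(W)$ or is not linked in $M_W$. Let $d(W)$ be the weight of the lost triangles.

The *beads of $W$* are the following beads of $M^+$:

- the 2-connected beads all of whose inner vertices have support contained in $I(W)$; and
- the rim edges of main triangles that meet $I(W)$.

Every lost triangle either has its rim edge in a bead of $W$ or lies in one. Indeed, since $M^+$ is 2-connected, a triangle containing the new root is linked. For the same reason, a two-vertex separator for any other triangle avoids the new root, so (B1) applies. By (S2), $d(W)=0$ when $W$ is a single item.

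**Lemma 17.** *If the values of the items of $W$ sum to $g$, then $g+(1-\lambda-d(W))^r<1$.*

*Proof.* Let $x$ be the first end of the first item and $x'$ the second end of the last. Contract the portion of $X$ before $x$ into $x$, and the portion after $x'$ into $x'$. Contract every hanging component that does not belong to an item of $W$ into the vertex at which it hangs. Contract the subpaths of $X$ between consecutive items of $W$. Let $L$ consist of $M$, $x$, $x'$, and the edges between $\{x,x'\}$ and $M$.

If the items are parts, they form a wheel $R$ with roots $a,x,x'$, which can be read from either end. The two paths required by Lemma 10 run along $Q_0$.

If the items are pockets, we use Lemma 11. The first and last occupied upper parts supply the edges $ax$ and $ax'$. The vertices $x$ and $x'$ are adjacent to $q$ and $q'$, which are not apexes of occupied pockets. So the required pairs of paths exist by 2-connectivity of $M^+$.

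In both cases $M_W$ is a rooted minor of $L^+$, and its linked triangles have weight $1-\lambda-d(W)$. ∎

**Lemma 18.** *Select $k+1\ge1$ items from one sequence. Let $W_1,\dots,W_k$ be the windows from each selected item to the next, both included. Then $\sum_l d(W_l)^r<1$. For pockets, this remains true after adding the values of the selected items.*

*Proof.* The interiors $I(W_l)$ are disjoint. By (B2), the maximal beads of one window are edge-disjoint. We claim that beads of different windows are edge-disjoint too.

If two 2-connected beads share an edge, then (B2), (B3) and (S2) give a supported vertex that is inner in both. Its support would lie in two disjoint interiors. If a rim edge of one window lies in a 2-connected bead of another, then one of its ends is inner in that bead, and the same contradiction arises. Finally, a rim edge belongs to at most one face outside $M$. This proves the claim.

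Take the maximal beads that carry lost triangles, and contract the components hanging at their inner vertices. Contract each $I(W_l)$ to a vertex $z_l$. A bead $Z$ of $W_l$ gives a rooted graph $Z+z_l$, whose other roots are the ends of $Z$.

The lost triangles in $Z+z_l$ are linked. This is clear if $Z$ is an edge. Otherwise 2-connectivity excludes a separator containing $z_l$, and (B1) and (S2) exclude any other. By subadditivity of $x^r$, the values of these pieces sum to at least $\sum_l d(W_l)^r$.

If the items are parts, contract $X$ into $a$ and contract the rim edges outside the chosen beads. The pieces then form a wheel.

Suppose that the items are pockets. By (S1), the beads of $W_l$ lie on the rim between the apexes of its first and last pockets. Contract $a$ with the portion of $X$ before the first selected pocket. Contract all of $Q_0$ after the last selected pocket into $b$. Up to the last selected apex, contract the rim edges outside the chosen beads.

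Now list the selected pockets and the beads in their natural order. Keep a current vertex on $X$, initially $a$, and a current vertex on the rim, initially $c$. Each piece has these two vertices as roots, and its third root replaces one of them. The last new vertex is $b$. This is the situation of Lemma 9. ∎

### 5.5 Random Windows

Put $\tau=t(\lambda)$, so that $1-\lambda=(1-\tau)^{5/3}$. By Lemma 17, every item has value less than $\tau$. For $x\ge0$, define
$$h(x)=\Bigl((1-\tau)^{5/3}-(1-\tau-x)_+^{5/3}\Bigr)^{r},\qquad \eta=\tfrac58\,h(2\tau).$$
The expression raised to the power $r$ is concave, nondecreasing, and zero at $0$. So $h$ is concave, and $h(\theta x)\ge\theta^rh(x)$ for $0\le\theta\le1$. By Lemma 17, a window whose values sum to $\tau+x$ has $d(W)^r\ge h(x)$.

**Lemma 19.** *Let $u_1,u_2,\dots$ be the values of the items in one sequence. Put $\chi=1$ for pockets and $\chi=0$ for parts. For every $\eta'\in[0,\eta]$,*
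$$\eta'\Bigl(\sum_i(u_i/\tau)^{8/5}-1\Bigr)+\chi\sum_i u_i^2/\tau<1. \tag{2}$$

*Proof.* Lay out consecutive intervals of lengths $u_i$, starting at $0$. Choose $s$ uniformly from $[0,\tau)$, and select the items whose intervals contain a point of $s+\tau\mathbb Z$. Each interval contains at most one such point. Let $\xi$ and $\xi'$ be the distances from that point to the left and right ends of its interval.

The window between two consecutive selected items has total value $\tau+\xi+\xi'$, where $\xi$ belongs to the first item and $\xi'$ to the second. Hence
$$d(W)^r\ge \tfrac12h(2\xi)+\tfrac12h(2\xi').$$
In the sum over all windows, each selected item contributes both of its terms. The only exceptions are $\xi'$ for the first selected item and $\xi$ for the last.

Put $\bar h=\tau^{-1}\int_0^\tau h(2x)\,dx\ge\eta$. The expected contribution of the two terms of item $i$ is
$$\tau^{-1}\int_0^{u_i}h(2x)\,dx\ \ge\ (u_i/\tau)^{8/5}\,\bar h .$$

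Let $\ell$ be the largest interval endpoint that is at most $\tau$. For the first selected item we have $\xi'\le(\ell-s)\bmod\tau$, and the right side is uniform on $[0,\tau)$. So the first omitted term has expectation at most $\bar h/2$. The same holds for the last, by symmetry. Thus
$$\mathbb E\sum_W d(W)^r\ \ge\ \bar h\Bigl(\sum_i(u_i/\tau)^{8/5}-1\Bigr)_+ .$$

The expected total value of the selected items is $\sum_i u_i^2/\tau$. Now take expectations in Lemma 18. ∎

**Lemma 20.** *We have $\lambda>0.12$. If $F\le0.06$, then $\lambda>0.94$.*

*Proof.* Suppose first that $\lambda\le0.12$. Convexity of $t$ gives
$$\tau\ge0.6\lambda,\qquad \lambda/\tau^{5/3}\ge2.246\,\lambda^{-2/3}.$$
The difference $(1-\tau)^{5/3}-(1-3\tau)^{5/3}-1.84\lambda$ is concave as a function of $\tau$. It vanishes at $\lambda=0$ and is positive at $\lambda=0.12$. So we may take $\eta'=0.9\lambda^{3/5}$.

*Case 1: $\rho=F/\lambda\ge0.57$.* We use the parts. Their values are at most $t(F)\le\rho\tau$, and their total weight is at least $F-(\rho\tau)^{5/3}$. Hence
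$$\sum_i(u_i/\tau)^{8/5}\ \ge\ \rho^{14/15}\lambda/\tau^{5/3}-\rho^{8/5}.$$
This is increasing in $\rho\le1$, so the left side of (2) is at least $1.196\lambda^{-1/15}-1.267\lambda^{3/5}$. That expression is decreasing in $\lambda$ and exceeds $1.02$ at $\lambda=0.12$, a contradiction.

*Case 2: $P\ge0.43\lambda$.* We use the pockets. With $\theta=u_i/\tau$, the weighted AM–GM inequality gives
$$\eta'\theta^{8/5}+\tau\theta^2\ \ge\ (6\eta'/5)^{5/6}(6\tau)^{1/6}\theta^{5/3}\ \ge\ 1.319\,\lambda^{2/3}\theta^{5/3}.$$
So the left side of (2) is at least $1.319\cdot0.43\cdot2.246-0.9\cdot0.12^{3/5}>1.02$, again a contradiction.

Now suppose that $F\le0.06$ and $0.12\le\lambda\le0.94$. Then $P\ge P_0=\lambda-0.06$, and we use the pockets. Lemma 17 gives $\sum u_i<1$. Since $\sum u_i^{5/3}=P$, Hölder's inequality gives $\sum u_i^2\ge P^{3/2}$. So (2) implies
$$\eta\,\bigl(P_0/\tau^{5/3}-1\bigr)_+ +\sqrt{P_0}\,\bigl(P_0/\tau\bigr)<1. \tag{3}$$

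On any interval of $\lambda$, each of $\eta$, $P_0/\tau^{5/3}$, $P_0/\tau$ and $\sqrt{P_0}$ is smallest at an endpoint. For the two ratios, this holds because the numerator is linear and the denominator is convex. For $\eta$, it holds because $\eta^{5/3}$ is concave in $\tau$ on $[0,1/3]$ and decreasing afterward. Evaluating at the endpoints gives these lower bounds.

| range of $\lambda$ | $\eta$ | $P_0/\tau^{5/3}$ | $P_0/\tau$ | $\sqrt{P_0}$ | left side of (3) |
|---|---|---|---|---|---|
| $[0.12,\,0.2]$ | 0.252 | 4.46 | 0.81 | 0.244 | 1.06 |
| $[0.2,\,0.4]$ | 0.329 | 3.12 | 1.11 | 0.374 | 1.11 |
| $[0.4,\,0.6]$ | 0.360 | 2.26 | 1.27 | 0.583 | 1.19 |
| $[0.6,\,0.8]$ | 0.237 | 1.64 | 1.19 | 0.734 | 1.02 |

On $[0.8,0.94]$ we have
$$P_0^{3/2}\ \ge\ 0.729+1.35(P_0-0.81)\ \ge\ \tau .$$
The first inequality is a tangent bound. The second holds at both endpoints, and $t$ is convex. So (3) fails throughout the range. ∎

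*Proof of Theorem 12.* By Lemma 15 and symmetry, we may assume that $F_a\le0.06$. Lemma 20 gives $\lambda_a>0.94$, so $P_a>0.88$. By Lemma 16, $\lambda_b<0.12$. This contradicts Lemma 20 on the side of $b$. ∎

We can now prove Theorem 3, and with it Theorem 1.

*Proof of Theorem 3.* The graph $G$ has $f\ge n/2+2$ faces. Take an edge-minimal 3-connected spanning subgraph of its dual, and let $K$ be the dual of that subgraph. Then $K$ is a 3-connected minor of $G$. By Halin's theorem, it has at least $(2f+6)/5\ge n/5+2$ triangular faces.

Make one of them the outer face $abc$ and mark the others. They are all linked, by Menger's theorem. Theorem 12 gives a good strip of length $k\ge(n/5+1)^{3/5}>1$, and Lemma 8 gives the required minor. ∎

## 6 Open Problems

The main question that remains is whether the inscribability exponent equals $\log_3 2$. Our numerical estimates are not optimal, but there is also a structural limit. For a general exponent $r$, the averaging in Lemma 19 is useful for very small $\lambda$ only if $1+r\le1/r$, that is, if $r\le(\sqrt5-1)/2\approx0.618$. Reaching $\log_3 2$ by this method would require using more about the lost triangles of a window than their number.

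It would also be interesting to know whether Theorem 2 has an approximate converse. Does every 3-connected planar graph $G$ have an inscribable minor with $\Omega(s(G))$ vertices?
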